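\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\st}{\,:\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\begin{center}
{\large\bf Plancherel Averages of Arbitrary Symmetric Functions\\ of Hook Lengths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stanley proved that the Plancherel average of a symmetric function of the squared hook lengths of a partition of $n$ is a polynomial in $n$. We determine what happens without the squares. For every symmetric function $F$, the sequence
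$$ \frac{1}{n!}\sum_{\lambda\vdash n} f_\lambda^2\,F(h_u\st u\in\lambda) $$
satisfies a linear recurrence with polynomial coefficients, of order bounded in terms of the degree of $F$ in the odd power sums. The sequence is a polynomial if and only if it is unchanged when the odd power sums are set equal to $0$. This can happen for functions $F$ not covered by Stanley's theorem. However, all powers of $F$ have polynomial averages only in Stanley's case. The same results hold when contents and shifted parts are included.
\end{abstract}

\section{Introduction.}
Our notation for partitions and symmetric functions follows \cite[Ch.~7]{ec2}. A square $u$ of $\lambda\vdash n$ has hook length $h_u$ and content $c_u$. The product of the hook lengths is $H_\lambda$, and $f_\lambda=n!/H_\lambda$ counts the standard Young tableaux of shape $\lambda$. The \emph{Plancherel average} of a function $G$ on partitions is
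$$ \av{G}_n=\frac1{n!}\sum_{\lambda\vdash n}f_\lambda^2\,G(\lambda). $$
For $F\in\Lambda_\qq$ let $F(h)$ denote the function $\lambda\mapsto F(h_u\st u\in\lambda)$. Call $F$ \emph{even} if it is a polynomial in $p_2,p_4,\dots$, that is, a symmetric function of the squares of the variables. Generalizing a conjecture of Han \cite{han}, Stanley \cite[Thm.~4.3]{st} proved that $\av{F(h)}_n\in\qq[n]$ whenever $F$ is even.

Panova \cite{pan} evaluated these polynomials for $F=p_{2k}$. Olshanski \cite{ol} gave new proofs and a Jack deformation. Han and Xiong \cite{hx} extended the theorem to skew shapes and, with Dehaye \cite{dhx}, to partitions with a given core. All of this work keeps the squares. Without them, exact results are known for certain sums $\sum_u g(h_u)$, to which Panova's formula applies. Schachinger \cite{sch} found a recurrence for $\av{p_1(h)}_n$, and Han and Xiong \cite{hx2} recently found recurrences and asymptotic expansions for the average number of hooks of a given length. Matsumoto \cite[\S7.2]{mat} asked, in the setting of strict partitions, whether polynomiality can occur outside the known class.

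Here we treat every $F$. Let $F^0$ be the even function obtained from $F$ by putting $p_1=p_3=\cdots=0$. Our main result (Theorem~\ref{thm:main}) says that $\av{F(h)}_n$ is always P-recursive, and that
$$ \av{F(h)}_n\in\qq[n]\quad\Longleftrightarrow\quad \av{F(h)}_n=\av{F^0(h)}_n\ \text{ for all }n. $$
In all other cases every sufficiently large prime divides the denominator of some $\av{F(h)}_n$. One might expect the average to be a polynomial only for even $F$, but this is false (Theorem~\ref{thm:zero}). The correct statement (Theorem~\ref{thm:mom}) is
$$ \av{F(h)^k}_n\in\qq[n]\ \text{ for all }k\geq1\quad\Longleftrightarrow\quad F\text{ is even}. $$
Thus Stanley's algebra contains every subalgebra of $\Lambda_\qq$ for which his theorem holds.

We allow contents and shifted parts throughout, as in \cite[Thm.~4.4]{st}. Let $\cR$ be the $\qq$-algebra of \emph{regular} functions on partitions \cite{ko}. It is freely generated by
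$$ q_k(\lambda)=\sum_{i\geq1}\left((\lambda_i-i)^k-(-i)^k\right),\qquad k\geq1, $$
and we set $\deg q_k=k$. Symmetric functions of the contents or of the shifted parts are regular, and $\av{R}_n\in\qq[n]$ for all $R\in\cR$ \cite[\S\S2--3]{ol}. Put $P_k=p_k(h)$. Taking power sums in the multiset identity \cite[Lemma~4.1]{st} shows that $P_{2k}$ is regular of degree at most $2k+2$. We work in the algebra
$$ \cH=\cR[P_1,P_3,P_5,\dots], $$
which is a polynomial ring over $\cR$ by Lemma~\ref{lem:ind} below. The \emph{depth} of $G\in\cH$ is its total degree in $P_1,P_3,\dots$, and $G^0\in\cR$ is its constant term.

\section{Recurrences.}
Let $\sigma_\lambda(x)=1$ if $x\in\{\lambda_i-i\st i\geq1\}$, and $\sigma_\lambda(x)=-1$ for all other $x\in\zz$. The squares of $\lambda$ correspond to the pairs $x<y$ with $\sigma_\lambda(x)=-1$ and $\sigma_\lambda(y)=1$, the hook length being $y-x$.

Fix signs $\varepsilon_1,\dots,\varepsilon_s$ with $\varepsilon_1=-1$ and $\varepsilon_s=1$, and a polynomial $A$ over $\qq$. The finite sum
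$$ S(\lambda)=\sum_{\substack{x_1<\cdots<x_s\\ \sigma_\lambda(x_a)=\varepsilon_a\ (1\leq a\leq s)}}A(x_1,\dots,x_s) $$
is a \emph{pattern statistic} of length $s$. Let $\cV_s$ be the $\cR$-module generated by $1$ and the pattern statistics of length at most $s$. Merging two increasing sequences shows that a product of pattern statistics of lengths $s$ and $s'$ is a sum of pattern statistics of length at most $s+s'$. Since $P_k$ has length $2$, every element of $\cH$ of depth $m$ lies in $\cV_{2m}$.

For $\rho\vdash k$ and $\lambda\vdash n$ let
$$ \Ch_\rho(\lambda)=n^{\underline{k}}\,\chi^\lambda(\rho,1^{n-k})/f_\lambda,\qquad n^{\underline k}=n(n-1)\cdots(n-k+1), $$
with $\Ch_\rho(\lambda)=0$ if $n<k$. The $\Ch_\rho$ with $|\rho|\leq d$ form a basis for the regular functions of degree at most $d$ \cite{ko}\cite[\S4]{io}. In variables $z_1,\dots,z_s,w_1,\dots,w_s$ put
$$ V=\sum_a\left(w_a^{-1}-z_a^{-1}\right),\qquad Q_k=\delta_{k1}+\sum_a(z_a^k-w_a^k),\qquad Q_\rho=\prod_iQ_{\rho_i}. $$
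Let $\Delta$ be the product of all the polynomials $z_a$, $w_a$, $z_a-w_b$, and $z_a\cdots z_b-w_a\cdots w_b$ (the last for $a<b$). The symbol $\oint$ includes a factor $1/2\pi\sqrt{-1}$ for each variable.

\begin{lemma}\label{lem:int}
Let $S$ be a pattern statistic of length $s$. There are $\Omega_0,\dots,\Omega_s\in\qq[z,w,\Delta^{-1}]$ and tori $T_0,\dots,T_s$ on which $\Delta\neq0$ such that, for all $\rho$ and all $n\geq|\rho|$,
\begin{equation}\label{eq:int}
\av{\Ch_\rho S}_n=n^{\underline{|\rho|}}\sum_{r=0}^s\oint_{T_r}\Omega_r\,Q_\rho\,Q_1^{n-|\rho|}e^V\,dz\,dw.
\end{equation}
The tori depend only on $\varepsilon_1,\dots,\varepsilon_s$.
\end{lemma}

\begin{proof}
Write $s_\lambda(t)$ for the Schur function specialized at $p_k=kt_k$, with finitely many $t_k$ nonzero. Give $\lambda$ the weight $e^{-t_1}s_\lambda(t)/H_\lambda$. By Okounkov's theorem on Schur measures \cite{ok}, the partitions with $\sigma_\lambda=1$ at distinct points $x_1,\dots,x_s$ have total weight $\det K_t(x_a,x_b)$, where
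$$ K_t(x,y)=\oint_{|w|<|z|}\frac{\Phi(z)}{\Phi(w)}\,\frac{z^{-x-1}w^y}{z-w}\,dz\,dw,\qquad \Phi(z)=\exp\Big(\sum_k t_kz^k-z^{-1}\Big). $$
Integrating over $|w|>|z|$ instead gives $K_t(x,y)-\delta_{xy}$. By inclusion-exclusion, the partitions with $\sigma_\lambda(x_a)=\varepsilon_a$ for all $a$ therefore have total weight
$$ \oint_T\det\left(\frac1{z_a-w_b}\right)\prod_a\frac{\varepsilon_a\Phi(z_a)}{z_a\Phi(w_a)}\,y_a^{x_a}\,dz\,dw,\qquad y_a=\frac{w_a}{z_a}. $$
Here $T$ is any torus with distinct radii on which $|y_a|<1$ exactly when $\varepsilon_a=1$.

Multiply by $A(x)$ and sum over $x_1<\cdots<x_r<0\leq x_{r+1}<\cdots<x_s$. The series $\sum A(x)\prod y_a^{x_a}$ converges absolutely to an element of $\qq[z,w,\Delta^{-1}]$, provided that $|y_1\cdots y_b|>1$ for $b\leq r$ and $|y_b\cdots y_s|<1$ for $b>r$. We arrange this by taking $|y_1|$ large if $r>0$ and $|y_s|$ small if $r<s$, which is allowed because $\varepsilon_1=-1$ and $\varepsilon_s=1$. A generic choice of such radii gives $T_r$. Hence
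$$ \sum_\lambda S(\lambda)\frac{s_\lambda(t)}{H_\lambda}=\sum_{r=0}^s\oint_{T_r}\Omega_r\exp\Big(V+\sum_kt_kQ_k\Big)dz\,dw. $$
Apply $\prod_i\partial/\partial t_{\rho_i}$ and set $t=(\xi,0,0,\dots)$. This turns $s_\lambda(t)$ into $\Ch_\rho(\lambda)\xi^{|\lambda|-|\rho|}/H_\lambda$, and comparing coefficients of $\xi^{n-|\rho|}$ gives \eqref{eq:int}.
\end{proof}

Identify two sequences if they agree for large $n$. Sequences then form a vector space over $\qq(n)$.

\begin{theorem}\label{thm:rec}
For each $s$, the sequences $n\mapsto\av{G}_{n+i}$ with $G\in\cV_s$ and $i\geq0$ span a space of finite dimension $N_s$ over $\qq(n)$. In particular, for every $G\in\cV_s$ there are $a_0,\dots,a_{N_s}\in\qq[n]$, not all zero, with $\sum_ia_i(n)\av{G}_{n+i}=0$.
\end{theorem}

\begin{proof}
We use Bernstein's theory of holonomic modules \cite{ber}\cite[Ch.~1]{bj}, following an approach familiar from \cite{ze}. Let $M$ be a module over the Weyl algebra in $r$ variables over a field of characteristic $0$. Suppose that $M$ has an exhaustive filtration with $\dim M_d=O(d^r)$, and that the variables and the derivations $\partial_i$ map $M_d$ into $M_{d+1}$. Then $M/\sum_i\partial_iM$ is finite-dimensional.

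Put $g=\Delta^2Q_1$. The hypotheses hold over $\qq(n)$, with $r=2s$, for
$$ M=\qq(n)[z,w,g^{-1}]\,Q_1^ne^V,\qquad M_d=\{Ag^{-d}Q_1^ne^V\st\deg A\leq d(1+\deg g)\}. $$
An element of $M$ can be integrated over any torus of Lemma~\ref{lem:int} for all large integers $n$. This gives a $\qq(n)$-linear map from $M$ to sequences. It vanishes on derivatives, so its image is finite-dimensional. The image is also stable under $n\mapsto n+1$. Only finitely many tori are needed for patterns of length at most $s$, and regular functions contribute only polynomials. The theorem now follows from \eqref{eq:int}.
\end{proof}

\textsc{Note.} The function $\sum_i\binom{\lambda_i}{k}$ is a pattern statistic of length $k+1$. Hence all symmetric functions of the \emph{unshifted} parts have P-recursive averages. Stanley \cite[\S3]{st} observed that these averages need not be polynomials.

\section{Congruences.}
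From now on $\ell$ is a prime, taken sufficiently large in terms of the statistics under discussion and the integers $j,w$ below. Congruences are modulo $\ell$. If $W$ is an interval of integers whose length is divisible by $\ell$, and $A$ is an integer polynomial of bounded degree in $r\geq1$ variables, then
\begin{equation}\label{eq:zero}
\sum_{\substack{x_1<\cdots<x_r\\ x_a\in W}}A(x_1,\dots,x_r)\equiv0.
\end{equation}
Indeed, for a monomial in the $x_a-\min W$ the sum is a fixed rational polynomial in $|W|$ with no constant term.

Suppose also that $\sigma=\sigma_\lambda$ equals $1$ to the left of $W$ and $-1$ to the right. Then $4P_k(\lambda)=\sum(y-x)^k(1-\sigma(x))(1+\sigma(y))$, summed over $x<y$ in $W$. For odd $k$ the terms linear in $\sigma$ add up to $\sum_y\sigma(y)\sum_{x\in W}(y-x)^k$. These terms and the constant term vanish modulo $\ell$ by \eqref{eq:zero}. Hence
\begin{equation}\label{eq:quad}
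P_k(\lambda)\equiv-\frac18\sum_{x,y\in W}\sgn(y-x)(y-x)^k\sigma(x)\sigma(y)\qquad(k\text{ odd}).
\end{equation}

Let $\kappa\vdash j$, let $I=\{-j,\dots,\ell-j-1\}$, and put $\nu_x=(1+\sigma_\kappa(x))/2$. For a family $\bmu=(\mu^x)_{x\in I}$ of partitions of total size $|\bmu|=w$, define $\kappa[\bmu]\vdash w\ell+j$ by
\begin{equation}\label{eq:ab}
\sigma_{\kappa[\bmu]}(x+\ell i)=\sigma_{\mu^x}(i-\nu_x),\qquad x\in I,\ i\in\zz.
\end{equation}
This is the partition with $\ell$-core $\kappa$ and $\ell$-quotient $\bmu$ \cite[\S2.7]{jk}. We write $\kappa[x]$ when $w=1$ and $\mu^x=(1)$. Adding a border strip of size $\ell$ increases one element of the set $\{\lambda_i-i\}$ by $\ell$, so
\begin{equation}\label{eq:reg}
R(\kappa[\bmu])\equiv R(\kappa)\qquad(R\in\cR).
\end{equation}

The odd $P_k$ behave differently. Let $j\leq x<\ell-j$. Passing from $\kappa$ to $\kappa[x]$ changes $\sigma(x-\ell)$ by $-2$ and $\sigma(x)$ by $2$. Modulo $\ell$, the right-hand side of \eqref{eq:quad} then changes by $-\sum\sigma_\kappa(y)(x-y)^k$, summed over $x-\ell<y<x$. Adding $\sum(x-y)^k\equiv0$ gives
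\begin{equation}\label{eq:shift}
P_k(\kappa[x])\equiv P_k(\kappa)+2L_k(\kappa;x),
\end{equation}
where
$$ L_k(\kappa;x)=\sum_{\substack{y<x\\ \sigma_\kappa(y)=-1}}(x-y)^k=\sum_{y=1}^xy^k-\sum_{i\geq1}\left((x-\kappa_i+i)^k-(x+i)^k\right). $$
The last expression is a polynomial in $x$ with coefficients in $\cR$ and leading term $x^{k+1}/(k+1)$. We use it to define $L_k$ for all $x\in\zz$. Let $\tau_x$ be the $\cR$-algebra automorphism $y_k\mapsto y_k+2L_k(\,\cdot\,;x)$ of the polynomial ring $\cR[y_1,y_3,\dots]$.

\begin{lemma}\label{lem:ind}
The substitution $y_k\mapsto P_k$ is an isomorphism $\cR[y_1,y_3,\dots]\to\cH$. If $G\in\cH$ and $\tau_xG$ does not depend on $x$, then $G\in\cR$.
\end{lemma}

\begin{proof}
Let $G\in\cR[y_1,y_3,\dots,y_{2r-1}]$, and let $G_\kappa$ be the polynomial obtained by evaluating its coefficients at $\kappa$. The coordinates of $L(\kappa;x)=(L_1,L_3,\dots,L_{2r-1})(\kappa;x)$ have distinct positive degrees in $x$. Hence the differences of these vectors span $\qq^r$.

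Suppose that $G$ is in the kernel of the substitution. By \eqref{eq:reg} and \eqref{eq:shift}, for $x\geq|\kappa|$ the value at $\kappa$ of the image of $\tau_xG$ is divisible by all large primes, so it is $0$. Being a polynomial in $x$, it is $0$ for all $x$. Thus the kernel is stable under every $\tau_x$. It follows that $G_\kappa$ vanishes on a translate of the semigroup generated by the vectors $2L(\kappa;x)$. This set is Zariski dense, so $G_\kappa=0$ for all $\kappa$, and $G=0$.

Finally, if $\tau_xG$ does not depend on $x$, then each $G_\kappa$ is invariant under a spanning set of translations and is therefore constant.
\end{proof}

\begin{lemma}\label{lem:mn}
For any $\ell$-integral function $G$ on partitions,
$$ \sum_{\lambda\vdash w\ell+j}f_\lambda^2\,G(\lambda)\equiv w!^2\sum_{\kappa\vdash j}f_\kappa^2\sum_{|\bmu|=w}\frac{G(\kappa[\bmu])}{\prod_xH_{\mu^x}^2}. $$
\end{lemma}

\begin{proof}
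We have $f_\lambda\equiv\chi^\lambda(\ell^w,1^j)$, since a permutation of this cycle type has order dividing $\ell$. By the Murnaghan--Nakayama rule this character value is $0$ unless $\lambda=\kappa[\bmu]$ for some $\kappa\vdash j$. In that case the $w$ border strips can be removed in $w!/\prod_xH_{\mu^x}$ ways, all with the same sign \cite[\S2.7]{jk}, so the value is $\pm f_\kappa w!/\prod_xH_{\mu^x}$.
\end{proof}

We now show that for $G\in\cH$ the inner sum is congruent to a rational number that does not depend on $\ell$. Give a partition $\mu$ the probability $e^{-\xi}\xi^{|\mu|}/H_\mu^2$. For $i=(i_1,\dots,i_d)\in\zz^d$ let $c(i)$ be the joint cumulant of $\sigma_\mu(i_1),\dots,\sigma_\mu(i_d)$, and put
$$ \nabla c(i)=c(i_1-1,\dots,i_d-1)-c(i_1,\dots,i_d). $$
These are entire functions of $\xi$, and their coefficients up to $\xi^w$ are $\ell$-integral.

A \emph{scheme} $\alpha$ on $\{1,\dots,2m\}$, where $m\geq1$, consists of a set partition, a choice of \emph{marked} blocks, and a designation of each pair $\{2a-1,2a\}$ as \emph{tied} or \emph{loose}. Its \emph{clusters} are the classes of the equivalence relation generated by the blocks and the tied pairs. The scheme is \emph{admissible} if every cluster contains a marked block. In that case we define
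\begin{equation}\label{eq:theta}
\Theta_\alpha(\xi)=\sum_{i\in\zz^{2m}}\ \prod_{\text{tied}}\delta_{i_{2a-1},i_{2a}}\prod_{\text{loose}}\sgn(i_{2a}-i_{2a-1})\prod_{\text{unmarked}}c(i_B)\prod_{\text{marked}}\nabla c(i_B),
\end{equation}
where the last two products run over blocks $B$, and $i_B=(i_b)_{b\in B}$.

To check convergence, note that $\sigma_\mu(x)=\sigma_\emptyset(x)$ unless $|\mu|\geq|x|$, and that cumulants of order at least $2$ are unchanged by subtracting constants. Hence $c(i)$ for $d\geq2$, and $\nabla c(i)$ for $d\geq1$, are $O(|\xi|^r/r!)$ whenever some $|i_b|>r$, uniformly for bounded complex $\xi$. In an admissible scheme every element lies in, or is tied to, a block of one of these two kinds. Thus $\Theta_\alpha$ is entire, and only terms with all $|i_b|\leq w+1$ contribute to its coefficients up to $\xi^w$.

\begin{lemma}\label{lem:cong}
Let $G\in\cH$ satisfy $G^0=0$, and let $j\geq0$. There is a finite rational linear combination $\Theta$ of the functions $\Theta_\alpha$ such that, for each $w\geq0$ and all large primes $\ell$,
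$$ (w\ell+j)!\,\av{G}_{w\ell+j}\equiv w!^2\,[\xi^w]\Theta(\xi). $$
In particular, $\Theta(0)=j!\,\av{G}_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mn} and \eqref{eq:reg}, it is enough to treat the sum over $\bmu$ for a fixed $\kappa\vdash j$ and for $G=P_{k_1}\cdots P_{k_m}$, with $m\geq1$ and all $k_a$ odd. Apply \eqref{eq:quad} to each factor, with $W=\{x+\ell i\st x\in I,\ |i|\leq w+1\}$. For $x,x'\in I$ we have
$$ \sgn\big((x'+\ell i')-(x+\ell i)\big)=\sgn(i'-i)+\delta_{ii'}\sgn(x'-x). $$
Expanding this for each factor makes the corresponding pair loose or tied. In the $k_a$th powers we may replace $x+\ell i$ by $x$.

The weighted sum over $|\bmu|=w$ is the coefficient of $\xi^w$ in $e^{\ell\xi}$ times an expectation, taken over independent random partitions $\mu^x$. Expand the expectation of $\prod_b\sigma_{\kappa[\bmu]}(x_b+\ell i_b)$ in cumulants. By independence and \eqref{eq:ab}, the cumulant of a block $B$ is $0$ unless the $x_b$ with $b\in B$ have a common value $x_B$, and then it is $c(i_B)+\nu_{x_B}\nabla c(i_B)$. Our sum is therefore congruent to
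$$ \left(-\tfrac18\right)^m[\xi^w]\ e^{\ell\xi}\sum_\alpha\Xi_\alpha\,\widetilde\Theta_\alpha(\xi). $$
Here $\alpha$ runs over all schemes, $\widetilde\Theta_\alpha$ is the sum \eqref{eq:theta} restricted to $|i_b|\leq w+1$, and
$$ \Xi_\alpha=\sum_x\ \prod_{a=1}^m(x_{2a}-x_{2a-1})^{k_a}\prod_{\text{tied}}\sgn(x_{2a}-x_{2a-1})\prod_{\text{marked}}\nu_{x_B}, $$
summed over all $x\in I^{2m}$ that are constant on blocks. The factor $e^{\ell\xi}$ may be dropped modulo $\ell$.

Suppose that some cluster has no marked block. Fix the variables outside it and the relative order of those inside it. Then \eqref{eq:zero} applies, so $\Xi_\alpha\equiv0$. Thus only admissible schemes remain, and for these we may replace $\widetilde\Theta_\alpha$ by $\Theta_\alpha$.

Finally, $\nu_x=0$ for $j\leq x<\ell-j$. Fixing the variables that are less than $j$, and the relative order of the others, shows that $\Xi_\alpha$ is a fixed rational polynomial in $\ell$. It is congruent to its constant term, which depends on neither $\ell$ nor $w$. The last assertion is the case $w=0$.
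\end{proof}

\section{Bessel sums.}
The object of this section is to show that $\Theta_\alpha(\xi)\to0$ as $\xi\to+\infty$. Let $\xi\geq1$, put $z=2\sqrt\xi$, and write $J_x$ for the Bessel function $J_x(z)$. The letter $C$ denotes constants that depend at most on $d$ or $m$. The random set $\{\mu_i-i\}$ is determinantal with kernel
\begin{equation}\label{eq:K}
K(x,y)=\sum_{r\geq1}J_{x+r}J_{y+r}=\frac z2\cdot\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y}
\end{equation}
\cite[Thm.~2 and Prop.~2.9]{boo}\cite{jo}. Since $\sum_xJ_x^2=1$, we have $|K|\leq1$. Put $v_x=z^{1/3}+\big||x|-z\big|$. We use the standard uniform bounds
\begin{equation}\label{eq:J}
|J_x|\leq Cz^{-1/4}v_x^{-1/4},\qquad |J'_x|\leq Cz^{-3/4}v_x^{1/4}\qquad(x\in\zz);
\end{equation}
see for instance \cite{cgpv}. (They are often written with $|x|^{1/3}$ in place of $z^{1/3}$, which changes $v_x$ by a bounded factor.)

\begin{lemma}\label{lem:hs}
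For finite intervals $X\subseteq Y$ of integers,
$$ \sum_{x\in X,\ y\in Y}(x-y)^2K(x,y)^2\leq C|X|^{1/2}|Y|^{3/2}. $$
\end{lemma}

\begin{proof}
For any interval $X$ we have $\sum_{x\in X}v_x^{-1/2}\leq C|X|^{1/2}$, and hence $\sum_{x\in X}J_x^2\leq C(|X|/z)^{1/2}$. By \eqref{eq:K} our sum is at most $Cz^2(|X|/z)^{1/2}$, which suffices if $|Y|\geq z$. If $|Y|<z$, use $zJ_{y+1}=yJ_y-zJ'_y$ to write
$$ 2(x-y)K(x,y)=(y-x)J_xJ_y+zJ'_xJ_y-zJ_xJ'_y. $$
The first term contributes at most $C|Y|^2(|X|/z)^{1/2}$. The square of the second is at most $C(v_x/v_y)^{1/2}\leq C(1+|Y|^{1/2}v_y^{-1/2})$. The same holds for the third with $x$ and $y$ interchanged. Summing these bounds gives the result.
\end{proof}

Write $\diam i=\max_b i_b-\min_b i_b$.

\begin{lemma}\label{lem:cum}
Let $1\leq b\leq d$, $y\in\zz$, and $D\geq0$. For $i\in\zz^d$ we have
\begin{gather}
|\nabla c(i)|\leq C\,(J_{i_1}^2+\cdots+J_{i_d}^2),\label{eq:c0}\\
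\sum_{\diam i\leq D}|\nabla c(i)|\leq C\log^d(2+D),\label{eq:c1}\\
\sum_{i_b=y,\ \diam i\geq D}\big(|c(i)|+|\nabla c(i)|\big)\leq C(1+D)^{-1/5}.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
The cumulant generating function of a determinantal process is $\log\det(1+(e^g-1)K)$, where $g$ is a finitely supported function. Expanding it shows that $c(i)$ is a linear combination, with coefficients depending only on $d$, of cyclic products
$$ M_1(i_{b_1},i_{b_2})M_2(i_{b_2},i_{b_3})\cdots M_d(i_{b_d},i_{b_1}). $$
Here $b_1,\dots,b_d$ is a permutation of $1,\dots,d$, and each $M_a$ is $K$ or the identity. Since $K(x-1,y-1)=K(x,y)+J_xJ_y$, the difference $\nabla c(i)$ is a combination of such products in which one or more factors are replaced by $J_xJ_y$. This gives \eqref{eq:c0}.

For $r\geq1$ let $K_r$ be the matrix with entries $|K(x,y)|$ when $2^{r-1}\leq|x-y|<2^r$, and $0$ otherwise. Let $K_0$ be the identity. If $X$ is an interval with $|X|\leq2^r$, then Lemma~\ref{lem:hs} bounds the Hilbert--Schmidt norm of $K_r$ on $\ell^2(X)$ by $C(|X|/2^r)^{1/4}$. Cutting $\zz$ into intervals of length $2^r$ now shows that the operator norm of $K_r$ is at most $C$. Thus the matrix of the $|K(x,y)|$ with $|x-y|\leq D$ has norm at most $C\log(2+D)$. Since $(|J_x|)_x$ is a unit vector, \eqref{eq:c1} follows.

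Next apply $K_{r_1},K_{r_2},\dots$ in succession to the unit vector at $y$. We claim that after $a\leq d$ steps, with $r=\max(r_1,\dots,r_a)$, the result has norm at most $C2^{-r/4}$. Indeed it is supported on an interval of length at most $C2^r$, so a further step with $r_{a+1}>r$ multiplies its norm by at most $C2^{(r-r_{a+1})/4}$. A cyclic product with $\diam i\geq D$ must have $2^r\geq D/d$. Hence the sum of $|c(i)|$ in \eqref{eq:c2} is at most
$$ C\sum_{r\geq0,\ 2^r\geq D/d}(r+1)^d\,2^{-r/4}\leq C(1+D)^{-1/5}. $$
The bound for $\nabla c$ follows from the triangle inequality.
\end{proof}

\begin{theorem}\label{thm:lim}
For every admissible scheme $\alpha$ we have $\Theta_\alpha(\xi)\to0$ as $\xi\to+\infty$.
\end{theorem}

\begin{proof}
Let $\Theta^D$ be the part of \eqref{eq:theta} in which $\diam i_B\leq D$ for every block. We first show that
\begin{equation}\label{eq:tail}
|\Theta^{2D}-\Theta^D|\leq CD^{-1/5}\log^{2m}(2+D)\qquad(D\geq1),
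\end{equation}
uniformly in $\xi$. Split the difference according to the first block $B$ with $\diam i_B>D$.

Suppose that $B$ is not the only marked block of its cluster (this includes the case that $B$ is unmarked). Join the blocks of each cluster by a spanning tree of tied pairs, rooted at a marked block other than $B$. Take absolute values and sum from the leaves inward, using \eqref{eq:c2} for the nonroots and \eqref{eq:c1} for the roots. The block $B$ supplies the factor $D^{-1/5}$, and we obtain the bound in \eqref{eq:tail}.

Suppose instead that $B$ is the only marked block of its cluster $\Gamma$. Write the summand as $\nabla c(i_B)g(i)$, and let $1_\Gamma$ be the indicator vector of $\Gamma$. Summation by parts gives
$$ \sum_i\nabla c(i_B)\,g(i)=\sum_ic(i_B)\big(g(i+1_\Gamma)-g(i)\big), $$
where all sums converge absolutely because $|B|\geq2$. The shift preserves the diameters and the tied pairs. By the product rule, the difference on the right is a sum of terms in which just one factor of $g$ is differenced, while others may be shifted. There are two possibilities.
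\begin{itemize}
\item The factor belongs to another block $B'$ of $\Gamma$. It becomes a shift of $-\nabla c(i_{B'})$, and we root the tree of $\Gamma$ at $B'$.
\item The factor is the sign of a loose pair with exactly one element in $\Gamma$. Its difference vanishes unless $|i_{2a}-i_{2a-1}|\leq1$, and we use this pair to attach the tree of $\Gamma$ to the tree of the other cluster.
\end{itemize}
In both cases every root carries a factor $\nabla c$ and $B$ is not a root, so the previous estimate applies. This proves \eqref{eq:tail}.

Summing \eqref{eq:tail} over $D,2D,4D,\dots$ shows that $\Theta^D\to\Theta_\alpha$ uniformly in $\xi\geq1$. It remains to prove that $\Theta^D(\xi)\to0$ for fixed $D$. There are finitely many possibilities for the differences of the indices within clusters, and we fix one. Thus $i_b=t_\Gamma+e_b$ for $b\in\Gamma$, where the $e_b$ are fixed and the $t_\Gamma\in\zz$ are free. Let $g_\Gamma(t_\Gamma)$ be the product of the factors $c$ and $\nabla c$ belonging to $\Gamma$. If $\Gamma$ has two or more marked blocks, then $\sum_t|g_\Gamma(t)|\leq C\max_xJ_x^2\to0$ by \eqref{eq:c0} and \eqref{eq:J}. The corresponding sums for the other clusters are bounded. So we may assume that each cluster has exactly one marked block.

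If $t/z\to u=\cos\phi$ with $0<\phi<\pi$, then by \cite[\S3]{boo},
$$ K(t+a,t+b)\to\frac{\sin(a-b)\phi}{\pi(a-b)}, $$
read as $\phi/\pi$ when $a=b$. Hence $c(t+e_B)$ tends to a cumulant $\gamma_B(u)$ of the discrete sine process, locally uniformly for $-1<u<1$. The limit is a smooth function of $\phi\in[0,\pi]$. The sine process with parameter $\pi-\phi$ is the complement of the one with parameter $\phi$, so
\begin{equation}\label{eq:par}
\gamma_B(-u)=(-1)^{|B|}\gamma_B(u).
\end{equation}

Regard a function of $t$ as a measure on the points $u=t/z$. The probability measures $J_{t+e}^2$ have tails $K(t+e,t+e)$, so they converge weakly to the arcsine law on $(-1,1)$. By \eqref{eq:c0}, a constant multiple of a finite sum of them dominates $|\nabla c(t+e_B)|$ and $|g_\Gamma(t)|$. Sums of $\nabla c(t+e_B)$ over intervals telescope, so this measure converges weakly to $-\gamma_B'(u)\,du$. It follows that $g_\Gamma$ converges weakly to $\omega_\Gamma(u)\,du$, where
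$$ \omega_\Gamma=-\gamma'_{B_0}\prod_{B\subseteq\Gamma,\ B\neq B_0}\gamma_B $$
and $B_0$ is the marked block of $\Gamma$. The domination also shows that small neighborhoods of the diagonals $u_\Gamma=u_{\Gamma'}$ contribute arbitrarily little in the limit. Up to a constant factor, our sum therefore tends to
\begin{equation}\label{eq:limit}
\int\prod\sgn(u_{\Gamma'}-u_\Gamma)\prod_\Gamma\omega_\Gamma(u_\Gamma)\,du_\Gamma,
\end{equation}
where each $u_\Gamma$ ranges over $(-1,1)$, and the first product is over the loose pairs joining distinct clusters $\Gamma,\Gamma'$.

Now negate the coordinate $u_\Gamma$ of largest absolute value. This is a measure-preserving involution, defined almost everywhere. It reverses the sign of every loose pair leaving $\Gamma$, and the number of such pairs has the parity of $|\Gamma|$. By \eqref{eq:par} it multiplies $\omega_\Gamma$ by $-(-1)^{|\Gamma|}$. The integrand thus changes sign, and \eqref{eq:limit} is $0$.
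\end{proof}

\section{Hook lengths unsquared.}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G\in\cH$ have depth $m$; for instance, $G=F(h)$ with $F\in\Lambda_\qq$. Then $\av{G}_n$ satisfies a nonzero linear recurrence with coefficients in $\qq[n]$, of order bounded in terms of $m$ alone. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[(a)] We have $\av{G}_n=\av{G^0}_n$ for all $n\geq0$, so $\av{G}_n\in\qq[n]$.
\item[(b)] There are $w\geq1$ and $j\geq0$ such that, for every sufficiently large prime $\ell$, the denominator of $\av{G}_{w\ell+j}$ is exactly divisible by $\ell^w$. In particular, no polynomial agrees with $\av{G}_n$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:rec}, since $G\in\cV_{2m}$. Suppose that (a) fails, say $\av{G-G^0}_j\neq0$, and apply Lemma~\ref{lem:cong} to $G-G^0$. The entire function $\Theta$ satisfies $\Theta(0)\neq0$, and it tends to $0$ at $+\infty$ by Theorem~\ref{thm:lim}. Hence $[\xi^w]\Theta\neq0$ for some $w\geq1$. For large $\ell$ it follows that
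$$ (w\ell+j)!\,\av{G-G^0}_{w\ell+j} $$
is a unit at $\ell$. The factorial is exactly divisible by $\ell^w$, and the polynomial $\av{G^0}_n$ takes $\ell$-integral values. This gives (b).
\end{proof}

Thus one value of $n$ is enough to rule out polynomiality. For $G=P_1$ we have $G^0=0$, and the averages are as follows (see \cite{sch}).
$$ \begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\rule{0pt}{2.8ex}\av{P_1}_n&1&3&\frac{16}3&\frac{49}6&\frac{34}3&\frac{74}5&\frac{557}{30}&\frac{12661}{560}
\end{array} $$

\begin{corollary}
If $F=p_\mu$ or $F=m_\mu$, then $\av{F(h)}_n\in\qq[n]$ if and only if all parts of $\mu$ are even.
\end{corollary}

\begin{proof}
If all parts are even, then so is $F$. Suppose that $\mu$ has an odd part. If $F=p_\mu$, or if $|\mu|$ is odd, then $F^0=0$, while $\av{F(h)}_n>0$ for large $n$.

There remains $F=m_\mu$, where $\mu$ has $2a>0$ odd parts and $b$ even parts. Put $T(x)=1+\sum_{k\geq1}t_kx^k$, so that $\sum_\mu m_\mu t_{\mu_1}t_{\mu_2}\cdots=\prod_iT(x_i)$. Setting the odd power sums to $0$ replaces $T(x)$ by $(T(x)T(-x))^{1/2}$. At $x=1$ this is
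$$ \left((1+t_2+t_4+\cdots)^2-(t_1+t_3+\cdots)^2\right)^{1/2}. $$
Hence $m_\mu^0(1)$ is a nonzero multiple of $\binom{1/2}{a}\binom{1-2a}{b}\neq0$, whereas $m_\mu(1)=0$. So (a) fails at $n=1$.
\end{proof}

\textsc{Note.} The number of bumping steps in the RSK algorithm is $\sum_i(i-1)\lambda_i=\frac12(P_1-n-\sum_uc_u)$. All of its moments are therefore P-recursive. For the mean this is due to Schachinger \cite{sch}.

\section{Moments.}
In this section we allow coefficients in the field $\overline{\qq}$ of algebraic numbers. Lemma~\ref{lem:ind} extends to this case by linearity. So does the statement that $\av{G}_n$ is a polynomial only if it equals $\av{G^0}_n$.

\begin{theorem}\label{thm:mom}
Let $G\in\cH\otimes\overline{\qq}$. Then $\av{G^k}_n$ is a polynomial in $n$ for every $k\geq1$ if and only if $G$ is regular. In particular, all moments of $F(h)$ are polynomials if and only if $F$ is even.
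\end{theorem}

\begin{proof}
Powers of a regular function are regular, which gives one direction. Conversely, suppose that all moments are polynomials. By Theorem~\ref{thm:main}, $\av{G^k}_n=\av{(G^0)^k}_n$ for all $k$ and $n$. By Lagrange interpolation, $G$ and $G^0$ then have the same Plancherel distribution for every $n$.

Put $g_\kappa(x)=(\tau_xG)(\kappa)$, and suppose that $G$ is not regular. By Lemma~\ref{lem:ind} there is a $j$ such that at least one of the polynomials $g_\kappa$ with $\kappa\vdash j$ is nonconstant. Let $d$ be their largest degree. We work modulo a prime ideal above a large prime $\ell$, so that the nonconstant $g_\kappa$ remain nonconstant. One of them takes at least $(\ell-2j)/d$ distinct residues on $j\leq x<\ell-j$. Among these we can choose a residue $v$ that differs from every $G^0(\kappa)$ and from every constant $g_\kappa$, for $\kappa\vdash j$. Equality of distributions gives
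$$ \sum_{\substack{\lambda\vdash\ell+j\\ G(\lambda)\equiv v}}f_\lambda^2=\sum_{\substack{\lambda\vdash\ell+j\\ G^0(\lambda)\equiv v}}f_\lambda^2. $$
Apply Lemma~\ref{lem:mn} with $w=1$ to both sides. By \eqref{eq:reg} the right-hand side is divisible by $\ell$. Hence so is
$$ \sum_{\kappa\vdash j}f_\kappa^2\cdot\#\{x\in I\st G(\kappa[x])\equiv v\}. $$
But $G(\kappa[x])\equiv g_\kappa(x)$ for $j\leq x<\ell-j$, by \eqref{eq:reg} and \eqref{eq:shift}. The last sum therefore lies between $1$ and $j!\,(2j+d)$, which is impossible for large $\ell$.

Finally, if $F(h)$ is regular, then $(F-F^0)(h)=0$. It remains to note that $F\mapsto F(h)$ is injective. By Lemma~\ref{lem:ind} we need only show that $P_2,P_4,\dots$ are algebraically independent. Take the partitions with Frobenius coordinates $(a_1,\dots,a_r\mid r-1,\dots,1,0)$. The hook lengths in the first $r$ rows show that $P_{2k}$ is a polynomial in $a_1>\cdots>a_r$ with leading form $\sum_ia_i^{2k+1}/(2k+1)$. For $1\leq k\leq r$ these forms have nonzero Jacobian, so they are algebraically independent, and hence so are $P_2,\dots,P_{2r}$.
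\end{proof}

The mean alone does not suffice in Theorem~\ref{thm:mom}. With algebraic coefficients, no fixed number of moments does.

\begin{theorem}\label{thm:zero}
For every $m\geq1$ there is a nonzero homogeneous even symmetric function $E$ over $\overline{\qq}$ such that $F=p_1E$ satisfies
$$ \av{F(h)^k}_n=0\qquad\text{for all }n\geq0\text{ and }1\leq k\leq m. $$
When $m=1$, we can take $E$ to have rational coefficients.
\end{theorem}

\begin{proof}
Let $E=\sum_{\mu\vdash d}a_\mu p_{2\mu}$, with unknown coefficients $a_\mu$. For $k\leq m$, the function $E(h)^k$ is regular of degree at most $4dm$, and $P_1^k$ is a fixed sum of pattern statistics $S$ of lengths $s\leq2m$.

By \eqref{eq:int}, the whole sequence $(\av{\Ch_\rho S}_n)_{n\geq0}$ is the image of the polynomial $y^{|\rho|}Q_\rho$ under a linear map that depends only on $S$. Here $y$ is an extra variable that records $|\rho|$. This polynomial has $2s+1$ variables and degree $2|\rho|$. Hence for $|\rho|\leq4dm$ these sequences span a space of dimension $O(d^{4m+1})$.

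The required conditions thus amount to $O(d^{4m+1})$ homogeneous polynomial equations in the $a_\mu$, with rational coefficients. The number of unknowns is the number of partitions of $d$, which grows faster than any power of $d$. For large $d$ there is therefore a nonzero solution over $\overline{\qq}$. When $m=1$ the equations are linear, so there is a nonzero rational solution.
\end{proof}

\section{Some questions.}
\begin{enumerate}
\item Suppose that $F\in\Lambda_\qq$ and $\av{F(h)^2}_n\in\qq[n]$. Must $F$ be even? We have not been able to decide this. Theorem~\ref{thm:main} gives a positive answer when $F^0=0$. The general case would follow if, in case (a) of that theorem, each homogeneous component of $G$ of positive depth had average $0$.
\item What is the least degree of a function $F\in\Lambda_\qq$ that is not even but has a polynomial average? The proof of Theorem~\ref{thm:zero} gives no small example.
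\item How does the dimension $N_s$ of Theorem~\ref{thm:rec} grow with $s$?
\item Does Theorem~\ref{thm:mom} hold for all $G\in\cV_s$, and in particular for symmetric functions of the unshifted parts?
\end{enumerate}

\end{document}
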